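# End states of the charged axion black hole bomb at large field charge

Claude

*Autonomous unpublished manuscript*

## Abstract

A Reissner–Nordström black hole of mass $M$ and charge $Q$ inside a mirror of radius $R$ is unstable against a scalar field of large charge $q$. Simulations with an axion potential have found hairy end states and two regimes of the decay constant $f_a$. We determine the static end states analytically as $q\to\infty$, with full backreaction and for arbitrary $f_a$. In every state with a fixed number of nodes and a horizon of finite size, the charge collects in a universal layer at the mirror. The scalar energy scales as $q^{-1/2}$, and the horizon charge is exponentially small in $\sqrt q$. We prove that a nodeless hairy black hole maximizes the horizon area among all spherical configurations, and we compute its irreducible mass through order $1/q$. This state changes axion vacuum at an infinite sequence of decay constants, the largest being $f_a\approx0.085\sqrt{Q/q}/R$. In the limit, the changes are discontinuous exactly when the axion mass exceeds an explicit threshold.

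## I. Introduction

A charged black hole amplifies charged bosonic waves of frequency $\omega<q\Phi_H$, where $\Phi_H$ is the horizon potential [1]. A mirror turns this amplification into an instability [2], which for large $q$ is fast and already present in spherical symmetry [3,4]. The system is therefore a standard model for the nonlinear fate of superradiance.

Dolan, Ponglertsakul and Winstanley constructed static hairy black holes in a cavity numerically and found the nodeless ones to be radially stable [5]. Sanchis-Gual *et al.* showed that nonlinear evolutions settle to nodeless states [6,7]. In anti-de Sitter space, Bosch, Green and Lehner observed that large $q$ leaves a nearly neutral black hole inside a distant condensate, and they related this to the growth of entropy [8]. The phase diagram in a cavity has been studied perturbatively and numerically, and the hairy solutions were found to have more entropy than the bald ones [9–11]. Zheng rigorously constructed weakly hairy anti-de Sitter black holes by bifurcation [12]. Screening of horizon charge in a cavity was discussed in Ref. [13], for a Higgs condensate imposed by the potential.

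Recently Qin and Zhang evolved the system with the QCD axion potential [14]. Their main finding is that the decay constant separates two regimes. For $f_a\le10^{-3}$ the final state hardly depends on the axion mass $m$. For $f_a\ge10^{-2}$ it depends on $m$ but hardly on $f_a$, and less charge is transferred as $m$ grows. These conclusions rest on a finite set of runs with $5\le qM\le50$, and they give no law for the threshold or for the final state.

In this paper we derive such laws from the full Einstein–Maxwell–axion equations in the limit of large $q$. The two regimes turn out to be the ends of a periodic structure in $1/f_a$, whose scale is not a constant but is proportional to $\sqrt{Q/q}/R$. Our theorems concern static states and a bound on the horizon area that holds at all times. We do not prove that an evolution converges to a static state. For that, the evidence remains the simulations of Refs. [6,7,14].

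Section II introduces the model. Section III contains the results, their proofs, and a comparison with published simulations. Section IV concludes. We set $G=c=\hbar=1$, and $M=1$ in estimates.

## II. Model

The action is that of Ref. [14],

$$
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R-F_{\mu\nu}F^{\mu\nu}}{16\pi}-\frac12|D\phi|^2-V\right],\qquad D_\mu=\nabla_\mu+iqA_\mu ,
$$

with the axion potential [15]

$$
V=m^2f_a^2\,\mathcal G(|\phi|/f_a),\qquad 
\mathcal G(\theta)=\frac{1-\sqrt{1-4B\sin^2(\theta/2)}}{B}.
$$

Here $0<B<1/4$, and $B\approx0.22$ for QCD. The value $f_a=\infty$ denotes the free massive field. We write

$$
g(\theta)=\mathcal G'(\theta)=\frac{\sin\theta}{\sqrt{1-4B\sin^2(\theta/2)}},\qquad |g(\theta)|\le2|\sin(\theta/2)| .
$$

### A. Field variables and physical observables

For static solutions we take $\phi$ real and

$$
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad A=-h\,dt .
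$$

Put $u=\sqrt{4\pi}\,\phi$ and $U(u)=8\pi V$. For every $f_a$,

$$
0\le U\le m^2u^2,\qquad |dU/du|\le2m^2|u| . \tag{1}
$$

Let $\mathcal Q(r)$ be the charge inside radius $r$, and define

$$
w=\frac{qh}{\sigma},\qquad P=\frac{wu}{N},\qquad K=N(u'^2+P^2).
$$

The field equations are

$$
\begin{aligned}
\sigma'&=\sigma r(u'^2+P^2), & (\sigma rN)'&=\sigma\left(1-r^2U-\mathcal Q^2/r^2\right),\\
h'&=\sigma\mathcal Q/r^2, & \mathcal Q'&=qr^2uP,\\
(\sigma Nr^2u')'&=\tfrac12\sigma r^2\,dU/du-qr^2hP .
\end{aligned} \tag{2}
$$

The first two give

$$
[r(1-N)]'=r^2(K+U)+\mathcal Q^2/r^2 . \tag{3}
$$

The observables are the irreducible mass $M_{\rm irr}=r_H/2$, the horizon charge $Q_H=\mathcal Q(r_H)$, the scalar energy

$$
E_\phi=\frac12\int_{r_H}^R r^2(K+U)\frac{dr}{\sqrt N},
$$

and the frequency $\omega=qh(R)$. This is the frequency of the field in the gauge where the potential vanishes at the mirror.

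### B. Boundary data

The mirror has fixed areal radius $R$, and $\phi=0$ there. No energy or charge crosses it, so the mass $M$ and charge $Q$ measured at the mirror are conserved. We fix $0<Q\le M$ and $R>r_+=M+\sqrt{M^2-Q^2}$, and set

$$
r_0=2M-\frac{Q^2}{R}\in(r_+,R),\qquad N_0(r)=1-\frac{r_0}{r},\qquad N_R=N_0(R).
$$

The conditions at the mirror are $u=0$, $\sigma=1$, $\mathcal Q=Q$ and $N=N_R$.

A *static black hole* is a solution of Eqs. (2) on $(r_H,R]$ with these boundary values, with $N,\sigma>0$ and $\mathcal Q$ bounded, and with $N,h\to0$ as $r\downarrow r_H$. The condition on $h$ is the usual resonance condition $\omega=q\Phi_H$. The solution is *hairy* if $u\not\equiv0$. Its *nodes* are the zeros of $u$ in $(r_H,R)$.

By Eq. (3), $K$ is integrable and

$$
N_0\le N\le N_H:=1-r_H/r .
$$

Equations (2) give $(h\mathcal Q)'\ge0$, so $h\mathcal Q\ge0$ and $\mathcal Q^2$ is nondecreasing. Hence $\mathcal Q$ and $h$ are nonnegative and nondecreasing.

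On the Schwarzschild background $N_0$ we use the notation

$$
\Delta=r^{-2}\partial_r\,r^2N_0\,\partial_r,\qquad ds=\frac{dr}{\sqrt{N_0}},\qquad \ell=\int_{r_0}^Rds<\infty .
$$

A solution of an equation involving $\Delta$ is *regular* if it is $C^1$ up to $r_0$. It is then determined by its value at $r_0$, on which it depends continuously.

### C. A universal profile

The field near the mirror will be governed by a system without parameters,

$$
\Psi''=-\mathcal A^2\Psi,\qquad \mathcal A''=\Psi^2\mathcal A . \tag{4}
$$

**Lemma 1.** *System (4) has a unique solution with $\Psi\to1$ and $e^z\mathcal A\to1$ as $z\to\infty$. It exists for all real $z$ and satisfies $\mathcal A>0$, $\mathcal A'<0$ and*

$$
\mathcal A'^2=\Psi'^2+\mathcal A^2\Psi^2 . \tag{5}
$$

*The function $\Psi$ has infinitely many zeros $z_0>z_1>\cdots$, all simple. Any solution $(\psi,a)$ on a half-line with $a>0$, $a\to0$ and $\psi\to\gamma>0$ at $+\infty$ equals $\gamma(\Psi,\mathcal A)(\bar z+\gamma x)$ for some $\bar z$.*

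*Proof.* Consider

$$
\Psi(z)=1-\int_z^\infty(t-z)\mathcal A^2\Psi\,dt,\qquad
\mathcal A(z)=e^{-z}+\int_z^\infty\sinh(t-z)(\Psi^2-1)\mathcal A\,dt .
$$

On $z\ge Z$ with $Z$ large, the right sides define a contraction of the set $e^z|\Psi-1|\le1$, $e^z|\mathcal A|\le2$ in the corresponding weighted supremum norm. This gives a solution near $+\infty$.

Let $(\psi,a)$ be as in the last statement, rescaled so that $\gamma=1$. Comparison gives $a=O(e^{-3z/4})$, and then $\psi-1=O(e^{-3z/2})$. Thus $\psi^2-1$ is integrable, and $e^za$ has a positive limit. After a translation, $(\psi,a)$ solves the integral equations and lies in the above set. This proves both uniqueness statements.

The difference of the two sides of Eq. (5) is constant and vanishes at infinity. The signs of $\mathcal A$ and $\mathcal A'$ persist as $z$ decreases. The quantity $\Psi^2+\Psi'^2/\mathcal A^2$ has derivative $-2\mathcal A'\Psi'^2/\mathcal A^3\ge0$ and tends to $1$. Hence $|\Psi|\le1$ and $|\mathcal A'|\le\mathcal A$, so the solution is global. Since $\mathcal A$ grows to the left, $\Psi$ oscillates. ∎

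Define the pure numbers

$$
\gamma_n=|\mathcal A'(z_n)|^{-1/2},\qquad \nu_n=\gamma_n\mathcal A(z_n),
$$

and the profiles $(\psi_n,a_n)(x)=\gamma_n(\Psi,\mathcal A)(z_n+\gamma_nx)$ for $x\ge0$. They satisfy $\psi_n(0)=0$, $\psi_n(\infty)=\gamma_n$, $a_n(0)=\nu_n$ and $a_n'(0)=-1$.

Multiply Eqs. (4) by $\psi_n$ and $a_n$ respectively, integrate over $x\ge0$ with weights $1$ and $x$, and use Eq. (5). This gives

$$
\int\psi_n'^2=\int a_n^2\psi_n^2=\frac{\nu_n}{3},\qquad \int a_n'^2=\frac{2\nu_n}{3},
$$

$$
\int x\,\psi_n'^2=\frac{\nu_n^2-2\gamma_n^2}{6},\qquad \int x\,a_n^2\psi_n^2=\frac{\nu_n^2+\gamma_n^2}{6}. \tag{6}
$$

With $t=e^{-2z}/16$, the solution has the series

$$
\Psi=1-4t+6t^2-8t^3+\tfrac{65}6t^4-\cdots,\qquad 
e^z\mathcal A=1-t+\tfrac32t^2-\tfrac{13}6t^3+\tfrac{49}{16}t^4-\cdots .
$$

Continuing and summing these by hand places the first zero at $t\approx0.42$ and gives $\gamma_0\approx0.94$, $\nu_0\approx1.82$. The proofs do not use these decimals.

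## III. Results

We use the notation

$$
\epsilon=q^{-1/2},\quad y=R-r=R\,\delta\,x,\quad \delta=\sqrt{\frac{N_R}{qQ}},\quad k=\frac{\sqrt{qQ}}{R}.
$$

For a state with $n$ nodes, the amplitude of the condensate will be

$$
\phi_*=\frac{\gamma_n}{R}\sqrt{\frac{Q}{4\pi q}},\qquad u_*=\sqrt{4\pi}\,\phi_*=\frac{\gamma_nk}{q}. \tag{7}
$$

Put $g_\vartheta(\chi)=g(\vartheta\chi)/\vartheta$ and $\mathcal G_\vartheta(\chi)=\mathcal G(\vartheta\chi)/\vartheta^2$. Both extend continuously to $\vartheta\in[0,\infty]$, with $g_0=\chi$, $\mathcal G_0=\chi^2/2$ and $g_\infty=\mathcal G_\infty=0$.

### A. The influence of $q$

We first describe all static states with a given number of nodes. We assume $r_H\ge r_1$ for a fixed $r_1>0$. For an end state of the instability, the area theorem provides such a bound.

**Theorem 1.** *Fix $M,Q,R,m,n$ and $r_1$. Consider any sequence of hairy static black holes with $n$ nodes and $r_H\ge r_1$, along which $q\to\infty$ and $f_a\in(0,\infty]$ varies arbitrarily. Then*

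$$
M_{\rm irr}=M-\frac{Q^2}{2R}-\left(\frac{2\nu_n}{3}+o(1)\right)\frac{\sqrt{N_R}\,Q^{3/2}}{R\sqrt q}, \tag{8}
$$

$$
E_\phi=\left(\frac{\nu_n}{3}+o(1)\right)\frac{Q^{3/2}}{R\sqrt q},\qquad 
\omega=(\nu_n+o(1))\frac{\sqrt{N_R\,qQ}}{R}. \tag{9}
$$

*After passing to a subsequence and choosing the sign of $\phi$, one has $\phi_*/f_a\to\vartheta\in[0,\infty]$ and*

$$
\phi/\phi_*-\chi(r)\,\Psi(z_n+\gamma_nx)\to0\quad\text{uniformly}. \tag{10}
$$

*Here $\chi$ is a positive regular solution of*

$$
\Delta\chi=m^2g_\vartheta(\chi),\qquad\chi(R)=1,\qquad N_0\chi'^2\le2m^2\mathcal G_\vartheta(\chi), \tag{11}
$$

*extended as a constant to $r<r_0$. The horizon charge obeys*

$$
\ln\frac{Q}{Q_H}=\gamma_n\frac{\sqrt{qQ}}{R}\,\bigl(L+o(1)\bigr),\qquad L=\int_{r_0}^R\chi\,ds . \tag{12}
$$

The proof starts from bounds that hold for any smooth even potential satisfying Eq. (1). The constants $c,C>0$ depend only on $M,Q,R,m,n$ and $r_1$.

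**Lemma 2.** *For large $q$, such black holes are smooth up to a nondegenerate horizon and satisfy*

$$
\mathcal Q\le\frac{C\epsilon^2}{(\epsilon+y)^2},\qquad |u|\le C\epsilon,\qquad |u'|+|P|\le C\epsilon+\frac{C\epsilon^2}{(\epsilon+y)^2}, \tag{13}
$$

$$
w\le C\,\frac{r-r_H}{\epsilon+y},\qquad \frac{N}{N_H}=1+O(\epsilon),\qquad\sigma=1+O(\epsilon),\qquad r_0-r_H=O(\epsilon). \tag{14}
$$

*Proof. Step 1: the radial pressure.* As in Bekenstein's no-hair argument [16], we consider $p=K-U-\mathcal Q^2/r^4$. Equations (2) give

$$
p'=-\frac{K(1-N+r^2p)}{rN}-\frac{4Nu'^2}{r}+\frac{4\mathcal Q^2}{r^5}.
$$

Where $p>0$ we have $K\ge p$ and $(1-N)/(rN)\ge N_H'/N_H$. Therefore $(N_Hp)'\le4N_H\mathcal Q^2/r^5$ there.

Let $p_+=\max(p,0)$. Since $p_+\le K$ is integrable, $N_Hp_+\to0$ along a sequence $r\downarrow r_H$. Integrating, and using that $N_H$ and $\mathcal Q$ are nondecreasing, we obtain $p_+\le\mathcal Q^2(r_H^{-4}-r^{-4})$. Thus

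$$
K\le U+\mathcal Q^2/r_H^4,\qquad \sqrt K\le m|u|+C\mathcal Q . \tag{15}
$$

*Step 2: the charge.* Let $r_2=(r_0+R)/2$. On $[r_2,R]$ we have $N\ge c$. Equation (15), Gronwall's inequality and $u(R)=0$ then bound $u$ and $K$. Hence $\sigma\ge c$ on this interval.

Fix $r=R-y\in[r_2,R)$. On $[R-y/2,R]$ we have $h\ge c\,y\,\mathcal Q(r)$. The last of Eqs. (2) has the form $(\sigma Nr^2u')'+\mathcal Vu=0$, with $\sigma Nr^2\le R^2$ and $\mathcal V\ge c\,q^2h^2-m^2R^2$. Since $u$ has only $n$ nodes, Sturm comparison on $[R-y/2,R]$ gives $q\,y\,\mathcal Q(r)\le C/y$. Together with $\mathcal Q\le Q$ and monotonicity, this proves the first bound in Eq. (13) on all of $(r_H,R]$.

*Step 3: the scalar field.* Equation (15) and Gronwall's inequality now give $|u|\le C\epsilon$ on $[r_2,R]$. Let $(r_3,r_2]$ be the largest interval on which $|u|\le\sqrt\epsilon$. There Eqs. (3) and (15) give $(rN)'\ge1/2$. Hence $rN\ge(r-r_3)/2$, and the interval has bounded proper length. Gronwall's inequality gives $|u|\le C\epsilon$ on it. For small $\epsilon$ this forces $r_3=r_H$.

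The right side of Eq. (3) is therefore $O(\epsilon^2+\epsilon^4/(\epsilon+y)^4)$. Integration gives the estimates for $N$ and $r_0-r_H$. Since $\sigma$ is nondecreasing,

$$
w\le q\int_{r_H}^r\frac{\mathcal Q}{\bar r^2}\,d\bar r , \tag{16}
$$

which gives the estimate for $w$.

*Step 4: the horizon.* On $[r_2,R]$ the bound on $|u'|+|P|$ follows from Eq. (15). On $(r_H,r_2]$ we have $|P|=w|u|/N\le C\epsilon$, and the right side of the last of Eqs. (2) is $O(\epsilon)\sigma$. Also $N|u'|\le\sqrt{NK}\to0$ at $r_H$. Integration gives $|u'|\le C\epsilon$. The estimate for $\sigma$ follows.

Finally, the quantities $\sigma rN$, $h$ and $\sigma Nr^2u'$, divided by $r-r_H$, are averages over $[r_H,r]$ of the right sides of Eqs. (2). The first average is positive. If $\sigma,u,\mathcal Q$ are $C^j$ up to $r_H$, then so are $P$ and $u'$, and hence $\sigma,u,\mathcal Q$ are $C^{j+1}$. Induction from $j=0$ gives smoothness. ∎

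*Proof of Theorem 1. Step 1: the layer.* Put

$$
\psi=\frac{qu}{k},\qquad a=\frac{w}{k\sqrt N},\qquad\zeta=\frac{\mathcal Q}{Q}.
$$

On bounded intervals of $x$, Eqs. (2) and Lemma 2 give

$$
\psi_{xx}=-a^2\psi+O(\epsilon),\qquad a_x=-\zeta+O(\epsilon),\qquad\zeta_x=-a\psi^2+O(\epsilon).
$$

A subsequence converges locally, together with $\psi_x$, to a solution of system (4). The limit satisfies

$$
\psi(0)=0,\quad a'(0)=-1,\quad |\psi|\le C,\quad 0\le a\le\frac{C}{1+x}.
$$

These conditions exclude $\psi\equiv0$ and imply $a>0$. The zeros of $\psi$ are simple, so there are $n'\le n$ of them in $x>0$.

Choose the sign so that $\psi>0$ for large $x$. There $\psi$ is concave, hence nondecreasing, and it has a positive limit. Lemma 1 and $a'(0)=-1$ now give $(\psi,a)=(\psi_{n'},a_{n'})$.

*Step 2: matching.* Let $\chi_q=qu/(\gamma_{n'}k)$. By Eq. (13),

$$
|\chi_q'|\le C+\frac{C\epsilon}{(\epsilon+y)^2}.
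$$

A subsequence converges, uniformly away from $R$, to a Lipschitz function $\chi$. At any point with $x\ge X$, the value of $\chi_q$ differs from its value at $x=X$ by at most $C(y+1/X)$. Letting first $q\to\infty$ and then $X\to\infty$, we get $\chi(R)=1$ and Eq. (10) with $n'$ in place of $n$.

Away from $R$ we have $\mathcal Q=O(\epsilon^2)$. Equation (15) therefore gives $\sqrt{N_0}\,|\chi'|\le m|\chi|$, so $\chi\ge e^{-m\ell}$. Consequently $\chi_q\ge c$ on $x\ge X$ for some fixed $X$ and all large $q$. All nodes thus lie in the layer, and $n'=n$.

Every subsequence leads to the same layer profile. Dominated convergence in Eq. (3) and in $E_\phi$, with Eqs. (5), (6) and (13), gives Eq. (8) and the first of Eqs. (9). The second follows from $\omega=k\sqrt{N_R}\,a(0)$.

*Step 3: the bulk.* Away from $R$ we have $qu^2\ge c$, so $\mathcal Q'\ge c\,qh$. Since $h$ is nondecreasing and $\mathcal Q=O(\epsilon^2)$, it follows that $w\to0$ at each $r<R$. Integrating the last of Eqs. (2) gives

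$$
\sigma Nr^2\chi_q'=\int_{r_H}^r\sigma\bar r^2\left[m^2g_{\phi_*/f_a}(\chi_q)-\frac{w^2}{N}\chi_q\right]d\bar r .
$$

By Eq. (14) we may pass to the limit. Thus $\chi_q'\to\chi'$ pointwise, and $\chi$ is a regular solution of Eq. (11). The inequality in Eq. (11) is the limit of Eq. (15).

*Step 4: the horizon charge.* Equation (16) gives $w\le Cq\,\mathcal Q\,(r-r_H)$. So at fixed $q$, $\mathcal Q'$ is bounded by a constant times $\mathcal Q$, and therefore $Q_H>0$. Put

$$
\mu=\gamma_nk,\qquad Z=\frac{\mu r^2w}{q\mathcal Q\sqrt N}.
$$

Then $Z\to0$ at the horizon, and Eqs. (2) give

$$
\sqrt N\,\frac{\mathcal Q'}{\mathcal Q}=\mu\chi_q^2Z,\qquad 
\sqrt N\,Z'=\mu(1-\chi_q^2Z^2)-\Lambda Z,
$$

where

$$
\Lambda=\sqrt N\left(\frac{1-N+r^2p}{2rN}-\frac2r\right).
$$

By Lemma 2, $\Lambda\ge-C$ everywhere, and $\Lambda$ is bounded on compact subsets of $(r_0,R)$.

On $x\ge X$ we have $\chi_q\ge c$, so for large $\mu$ the derivative $Z'$ is negative whenever $Z=2/c$. Hence $Z\le2/c$ there. On compact subsets of $(r_0,R)$ the equation now reads

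$$
\sqrt N\,Z'=\mu\,[1-\chi^2Z^2+o(1)].
$$

This drives $Z$ into any fixed band around $1/\chi$ within a distance $O(1/\mu)$ and keeps it there. Thus $Z\to1/\chi$ pointwise.

By Eq. (14) the weights $N^{-1/2}$ are uniformly integrable, so

$$
\mu^{-1}\ln\bigl(\mathcal Q|_{x=X}/Q_H\bigr)\to\int\chi\,ds .
$$

Since $\mathcal Q|_{x=X}/Q\to|a_n'(X)|>0$, Eq. (12) follows. ∎

The exterior is thus a neutral superconductor with a charged skin of thickness of order $R/\sqrt{qQ}$. The condensate gives the photon the mass $qu$, and Eq. (12) is the resulting screening across the cavity.

### B. The state of largest area

A *configuration* is a smooth spherical spacelike slice satisfying the constraints, with the given $M$ and $Q$ and with $\phi=0$ at the mirror. It extends from a marginal sphere of areal radius $b$ to the mirror. We require $N:=g^{\mu\nu}\partial_\mu r\,\partial_\nu r$ to be positive outside that sphere, with $r$ increasing outward. This describes the region outside the outermost apparent horizon at any stage of an evolution.

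Define, with the infimum taken over Lipschitz functions,

$$
\mathcal E_\vartheta[\chi]=\int_{r_0}^Rr^2\left[N_0\chi'^2+2m^2\mathcal G_\vartheta(\chi)\right]dr,\qquad
\mathcal E(\vartheta)=\inf_{\chi(R)=1}\mathcal E_\vartheta[\chi].
$$

**Theorem 2.** *There is $q_0=q_0(M,Q,R,m)$ such that the following holds for all $q\ge q_0$ and all $f_a\in(0,\infty]$. There is a static black hole whose horizon radius $b_*$ satisfies $b\le b_*$ for every configuration. Every static black hole with $r_H=b_*$ is hairy and nodeless. We call these ground states.*

*If $q\to\infty$ and $\phi_*/f_a\to\vartheta\in[0,\infty]$, then*

$$
\frac{b_*}{2}=M-\frac{Q^2}{2R}-\frac{2\nu_0}{3}\frac{\sqrt{N_R}\,Q^{3/2}}{R\sqrt q}-\frac{Q}{2qR}\left[\kappa+\frac{\gamma_0^2}{R}\mathcal E(\vartheta)\right]+o(q^{-1}), \tag{17}
$$

*where*

$$
\kappa=\left(\nu_0^2+\frac{\gamma_0^2}2\right)N_R-\frac{\nu_0^2}3+\frac{\gamma_0^2}6+\frac{4\nu_0^2Q^2}{9R^2}.
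$$

*Every limit profile $\chi$ of the ground states minimizes $\mathcal E_\vartheta$.*

Static solutions are known to be critical points of the mass at fixed horizon radius [17,18]. The proof uses a truncated version of this mass functional.

*Proof. Step 1: the functional.* Fix $b_1\in(r_+,r_0)$, so that $b_1>Q$. Choose a smooth function $T$ with $0\le T'\le1$, $T(t)=t$ for $t\le t_1$, and $T\le2t_1$. For small $t_1>0$,

$$
\mathcal S=1-r^2T(U)-\frac{Q^2+T(\mathcal Q^2-Q^2)}{r^2}
$$

lies in $(0,1]$ for $b_1\le r\le R$. Also $\mathcal S\ge1-r^2U-\mathcal Q^2/r^2$.

For $b\in[b_1,R)$, take $u\in H^1_{\rm loc}(b,R]$ with $u(R)=0$, and $P\in L^2_{\rm loc}(b,R]$. Define

$$
\mathcal Q=Q-q\int_r^R\bar r^2uP\,d\bar r,\qquad\sigma=\exp\left[-\int_r^R\bar r(u'^2+P^2)\,d\bar r\right],
$$

$$
J_b(u,P)=\int_b^R\sigma\mathcal S\,dr,\qquad j(b)=\sup J_b .
$$

Clearly $j(b)\le R-b$. A pair can be restricted to a smaller interval. It can also be cut just outside $b$ and continued inward with constant $u$ and $P=0$. These operations show that $j$ is nonincreasing and 1-Lipschitz.

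Take $u=\min(\epsilon,y)$, with $P=Q/r^2$ for $\epsilon<y<2\epsilon$ and $P=0$ elsewhere. Then $\mathcal Q=0$ for $y>2\epsilon$, and $J_{b_1}=R-b_1-O(\epsilon)$. For large $q$ this exceeds $RN_R=R-r_0$. Hence there is a largest $b_*\in[b_1,r_0]$ with $j(b_*)\ge RN_R$, and by continuity $j(b_*)=RN_R$.

*Step 2: the bound.* On a configuration, let $n^\mu$ be the future unit normal and $e^\mu$ the outward unit radial vector. Denote derivatives and components along them by subscripts, so that $N=r_e^2-r_n^2$. The Misner–Sharp equation [19] is

$$
[r(1-N)]_e=8\pi r^2(r_eT_{nn}-r_nT_{ne}).
$$

Put $X=\sqrt{4\pi}D_e\phi$, $\Pi=\sqrt{4\pi}D_n\phi$ and $u=\sqrt{4\pi}|\phi|$. Then

$$
8\pi T_{nn}=|X|^2+|\Pi|^2+U+\mathcal Q^2/r^4,\qquad 8\pi T_{ne}=2\,{\rm Re}(\bar X\Pi).
$$

Where $\phi\ne0$, choose the gauge in which $\phi>0$. Then ${\rm Re}\,X=r_eu'$, and Gauss's law reads $\mathcal Q'=qr^2uP$ with $|P|=|{\rm Im}\,\Pi|/r_e$. Where $\phi=0$, set $P=0$.

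For real $\alpha$ and $\beta$,

$$
r_e(\alpha^2+\beta^2)-2r_n\alpha\beta\ge N\alpha^2/r_e .
$$

Apply this with $(\alpha,\beta)=({\rm Re}\,X,{\rm Re}\,\Pi)$ and with $(\alpha,\beta)=({\rm Im}\,\Pi,{\rm Im}\,X)$. Almost everywhere we get

$$
[r(1-N)]'\ge r^2N(u'^2+P^2)+r^2U+\mathcal Q^2/r^2 .
$$

Therefore $(\sigma rN)'\le\sigma\mathcal S$. If $b\ge b_1$, integration gives $RN_R\le j(b)$, and so $b\le b_*$. If $b<b_1$ there is nothing to prove.

*Step 3: a maximizer.* Take a maximizing sequence for $J_{b_*}$. The functions $\sigma_i$ are monotone, so a subsequence converges pointwise to some $\sigma_\infty$. Let $b'=\inf\{r>b_*:\sigma_\infty(r)>0\}$. Since $j(b_*)>0$, we have $b'<R$.

On compact subsets of $(b',R]$, the functions $u_i'$ and $P_i$ are bounded in $L^2$. Along a subsequence they converge weakly, $u_i$ converges locally uniformly, and $\mathcal Q_i$ converges pointwise. The limit pair has $\sigma\ge\sigma_\infty$ by lower semicontinuity. Since $\mathcal S>0$,

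$$
J_{b'}(u,P)\ge\int_{b'}^R\sigma_\infty\mathcal S\,dr=j(b_*).
$$

The maximality of $b_*$ forces $b'=b_*$, so $(u,P)$ is a maximizer.

Setting $P=0$ wherever $\mathcal Q\notin(0,Q)$ truncates $\mathcal Q$ to $[0,Q]$ and does not decrease $J$. We may thus assume $0\le\mathcal Q\le Q$, where the truncation of $\mathcal Q^2$ is inactive. Reversing the signs of $u$ and $P$ where $u<0$ leaves $J$ unchanged, so we may also assume $u\ge0$.

*Step 4: the field equations.* Define

$$
\sigma rN=\int_{b_*}^r\sigma\mathcal S\,d\bar r,\qquad h=\int_{b_*}^r\frac{\sigma\mathcal Q}{\bar r^2}\,d\bar r .
$$

Then $N>0$ and $N(R)=N_R$, and both $N$ and $h$ tend to zero at $b_*$. For a compactly supported variation $(\dot u,\dot P)$, Fubini's theorem gives

$$
\dot J=-\int r^2\left[2\sigma N(u'\dot u'+P\dot P)+\sigma\frac{dT(U)}{du}\dot u-2qh(P\dot u+u\dot P)\right]dr .
$$

Its vanishing gives $P=qhu/(\sigma N)$ and the remaining Eqs. (2), with $T(U)$ in place of $U$. The maximizer is therefore a static black hole for this potential, smooth on $(b_*,R]$.

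If $u\equiv0$, the solution is Reissner–Nordström and $b_*=r_+$, which is false. A nonnegative nontrivial solution of the scalar equation has no interior zero, so the solution is nodeless. The potential $T(U)$ satisfies Eq. (1), so Lemma 2 gives $|u|\le C\epsilon$. For large $q$ it follows that $T(U)=U$ on the solution.

Any other static black hole with $r_H=b_*$ also maximizes $J_{b_*}$, by Step 2. So does the pair obtained from it by replacing $u$ with $|u|$ and adjusting the sign of $P$. Thus $|u|$ is smooth, which excludes nodes.

*Step 5: expansion of the functional.* For ground states, and for the trial pairs used below, both truncations are inactive. An integration by parts gives

$$
\mathcal D:=R-b_*-J_{b_*}=\int_{b_*}^R\sigma\left[r(r-b_*)(u'^2+P^2)+r^2U+\frac{\mathcal Q^2}{r^2}\right]dr .
$$

Ground states minimize $\mathcal D$, and the minimum is $r_0-b_*$. Write

$$
u=\frac kq\psi,\qquad P=\frac{Q\,\xi}{r^2\sqrt{N_R}},\qquad\mathcal Q=Q\zeta ,
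$$

so that $\zeta_x=-\psi\xi$. Consider any sequence of pairs with the following properties.

* The bounds (13) hold.
* In the layer, $(\psi_x,\xi,\zeta)\to(\psi_0',a_0\psi_0,-a_0')$ pointwise in $x$.
* In the bulk, $(u,u',P)/u_*\to(\chi,\chi',0)$ pointwise in $r$.

Ground states have these properties along subsequences, by the proof of Theorem 1.

Split the integral at $x=X:=\epsilon^{-1/2}$. For $x\ge X$, the quantities $u,u',P,\mathcal Q$ are $O(\epsilon)$, and $\mathcal Q/\epsilon\to0$ pointwise. By dominated convergence, this region contributes $u_*^2(\mathcal E_\vartheta[\chi]+o(1))$.

For $x\le X$ the potential contributes $o(\epsilon^2)$. The other terms contribute

$$
\frac{Q^2\delta}{R}\int_0^X\sigma\left[\frac{r-b_*}{RN_R}\left(\frac rR\psi_x^2+\frac{R^3}{r^3}\xi^2\right)+\frac{R^2}{r^2}\zeta^2\right]dx .
$$

Put $\eta=Q^2/(R^2N_R)$. We have $r/R=1-\delta x$. By Eq. (8) and the definition of $\sigma$, at fixed $x$,

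$$
\frac{r-b_*}{RN_R}=1+\delta\left(\frac{4\nu_0\eta}{3}-\frac{x}{N_R}+o(1)\right),\qquad
\sigma=1-\delta\left(\eta\int_0^xa_0'^2+o(1)\right).
$$

Each weight differs from $1$ by at most $C\delta(1+x)$. Moreover $\psi_x^2+\xi^2+\zeta^2\le C(1+x)^{-4}$ on $[0,X]$. Dominated convergence therefore shows that the integral equals $F+\delta\beta+o(\delta)$, where

$$
F=\int_0^X(\psi_x^2+\xi^2+\zeta^2)\,dx
$$

and, using Eqs. (5) and (6),

$$
\beta=\left(1-\frac1{N_R}\right)\int x\,\psi_0'^2+\left(5-\frac1{N_R}\right)\int x\,a_0^2\psi_0^2+\frac{4\nu_0^2\eta}{9}=\frac{\kappa}{N_R}.
$$

Altogether,

$$
\mathcal D=\frac{Q^2\delta}{R}F+\frac{Q\kappa}{qR}+u_*^2\,\mathcal E_\vartheta[\chi]+o(q^{-1}). \tag{18}
$$

*Step 6: matching bounds.* Use $\xi^2\ge2a_0\psi\xi-a_0^2\psi^2$ and $\psi\xi=-\zeta_x$, and integrate by parts. This gives

$$
F\ge\int_0^X(\psi_x^2-a_0^2\psi^2)\,dx+\int_0^X(\zeta^2+2a_0'\zeta)\,dx+2\nu_0-2a_0(X)\zeta(X).
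$$

Since $\psi(0)=0$, the first integral equals

$$
\int_0^X\left(\psi_x-\frac{\psi_0'}{\psi_0}\psi\right)^2dx+\frac{\psi_0'}{\psi_0}\psi^2\Big|_{x=X}\ge0 .
$$

The second integral is at least $-\int a_0'^2=-2\nu_0/3$, and $a_0(X)$ is exponentially small. Thus $F\ge4\nu_0/3-o(\delta)$ for ground states.

Conversely, let $\tilde\chi$ be smooth, positive and equal to $1$ near $R$. Take

$$
\psi=\tilde\chi\psi_0,\qquad\zeta=-a_0',\qquad\xi=a_0\psi_0/\tilde\chi .
$$

This pair has the properties listed in Step 5, and $F\le4\nu_0/3$. Since $\mathcal G_\vartheta$ is even, the infimum of $\mathcal E_\vartheta$ over such $\tilde\chi$ is $\mathcal E(\vartheta)$.

Comparing the two cases in Eq. (18) proves that every limit profile of the ground states minimizes $\mathcal E_\vartheta$. It also proves Eq. (17). ∎

Equation (17) is both the irreducible mass of the ground state and the optimal upper bound on the irreducible mass at any time of any spherical evolution with these $M$, $Q$ and $R$.

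### C. The influence of $f_a$ and $m$

By Theorems 1 and 2, the axion potential enters the ground state at these orders only through the screening length $L$ and the energy $\mathcal E$. Let $\lambda_1$ be the lowest eigenvalue of $-\Delta$ for regular functions vanishing at $R$, and define

$$
m_c=(1-4B)^{1/4}\sqrt{\lambda_1}. \tag{19}
$$

**Theorem 3.** *Let $m>0$, and consider ground states with $q\to\infty$ and $\phi_*/f_a\to\vartheta\in(0,\infty)$. There are $2\pi$-periodic functions $D$ (odd) and $W$ (even and Lipschitz) such that*

$$
L=\ell-\frac{D(\vartheta)}{\vartheta},\qquad\mathcal E=\frac{W(\vartheta)}{\vartheta^2}. \tag{20}
$$

*The first formula holds whenever $\vartheta$ is not an odd multiple of $\pi$. Away from those points, $D$ is continuous and $W$ is $C^1$. Moreover:*

*(a) For $0<\tau<\pi$ one has $0<D(\tau)<\tau\ell$, and $D(\tau)$ increases strictly with $m$.*

*(b) As $\vartheta\to\infty$, $L$ and $\mathcal E$ tend to their massless values $\ell$ and $0$, with $|L-\ell|\le\pi\ell/\vartheta$. As $\vartheta\to0$, they tend to their values for the free field of mass $m$.*

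*(c) If $m\le m_c$, then $D$ extends continuously and $W$ is $C^1$ everywhere. If $m>m_c$, then $D$ jumps and $W$ has a corner at every odd multiple of $\pi$.*

*Proof. Step 1: reduction to one potential well.* The function $\theta=\vartheta\chi$ solves $\Delta\theta=m^2g(\theta)$ and minimizes

$$
\int_{r_0}^Rr^2\left[N_0\theta'^2+2m^2\mathcal G(\theta)\right]dr
$$

subject to $\theta(R)=\vartheta$. Call the minimum $W(\vartheta)$. It is even and periodic because $\mathcal G$ is. Adding constants to $\theta$ shows that it is Lipschitz.

Write $\vartheta=2\pi j+\tau$ with $|\tau|<\pi$. By Eq. (11),

$$
|d\theta/ds|\le m\,{\rm dist}(\theta,2\pi\mathbb Z).
$$

So $\theta\equiv2\pi j$ if $\tau=0$. Otherwise $\theta=2\pi j+{\rm sgn}(\tau)\,\Theta$, with $0<\Theta<2\pi$ and $\Theta(R)=|\tau|$.

The folded function $\pi-|\pi-\Theta|$ has the same energy and boundary value. It is therefore also a minimizer, and it is $C^1$ in the interior. If $\Theta=\pi$ at an interior point, then $\Theta'=0$ there, and so $\Theta\equiv\pi$. The same conclusion holds if $\Theta(r_0)=\pi$. This contradicts $|\tau|<\pi$. Hence $0<\Theta<\pi$.

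*Step 2: uniqueness.* We use the standard ratio argument for sublinear equations [20]. The function $v=\pi-\Theta$ solves

$$
\Delta v=-m^2H(v)\,v,\qquad H(v)=\frac{\sin v}{v\sqrt{1-4B\cos^2(v/2)}} .
$$

The function $H$ decreases strictly on $[0,\pi]$, from $(1-4B)^{-1/2}$ to $0$. Two positive solutions, with masses $m_1$ and $m_2$, satisfy

$$
\left[r^2N_0v_2^2\,(v_1/v_2)'\right]'=r^2v_1v_2\left[m_2^2H(v_2)-m_1^2H(v_1)\right]. \tag{21}
$$

Let $v(r;t)$ be the regular solution with $v(r_0)=t\in(0,\pi)$. It decreases in $r$ while it is positive. By Eq. (21) with equal masses, the ratio $v(r;t')/v(r;t)$ for $t'>t$ increases in $r$ as long as $v(r;t)>0$.

The values of $t$ for which $v>0$ on $[r_0,R]$ therefore form an interval $(t_0,\pi)$. On this interval $v(R;t)$ increases continuously from $0$ to $\pi$. So for each $\tau\in(0,\pi)$ there is exactly one solution $\Theta_\tau$ with values in $(0,\pi)$ and $\Theta_\tau(R)=\tau$. It depends continuously on $\tau$, and $0<\Theta_\tau<\tau$ for $r<R$.

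Define

$$
D(\tau)=\int_{r_0}^R(\tau-\Theta_\tau)\,ds ,
$$

with $D(0)=0$, and extend it as an odd periodic function. This gives Eq. (20) and the bounds in (a).

*Step 3: dependence on $m$ and the limits.* Take $m_1<m_2$ and the same $\tau$. Suppose that $v_1/v_2\ge1$ somewhere in $[r_0,R)$. Then the maximum of the ratio is attained in $[r_0,R)$. At that point the bracket on the left of Eq. (21) vanishes and has positive derivative. The ratio then increases to the right, which is a contradiction. Hence $v_1<v_2$, and $D$ increases with $m$.

The first part of (b) follows from $|D|\le\pi\ell$ and the boundedness of $W$. As $\tau\to0$, the functions $\Theta_\tau/\tau$ lie in $(0,1]$ and solve $\Delta\chi=m^2g_\tau(\chi)$. They converge in $C^1$ to the unique regular solution of $\Delta\chi=m^2\chi$ with $\chi(R)=1$. This proves the second part.

*Step 4: the transitions.* Each $\Theta_\tau$ is a minimizer, since we may choose $f_a=\phi_*/\tau$. Using $\Theta_\tau$ plus a constant as a competitor at neighboring values of $\tau$, and conversely, gives

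$$
W'(\tau)=2m^2\int_{r_0}^Rr^2g(\Theta_\tau)\,dr .
$$

As $\tau\uparrow\pi$ we have $\Theta_\tau\to\pi-v(\,\cdot\,;t_0)$. The limits $D(\pi-)$ and $W'(\pi-)$ therefore vanish if $t_0=0$ and are positive if $t_0>0$. By symmetry, the limits from the right have the opposite signs.

Suppose $m\le m_c$, that is, $m^2H(0)\le\lambda_1$. Then $m^2H(v)<\lambda_1$ for $0<v\le\pi$. Sturm comparison with the lowest eigenfunction shows that no $v(\,\cdot\,;t)$ vanishes in $[r_0,R]$. Thus $t_0=0$.

Suppose $m>m_c$. Then the regular solution of $\Delta v=-m^2H(0)v$ changes sign before $R$. So does $v(\,\cdot\,;t)$ for small $t$, and thus $t_0>0$. This proves (c). ∎

In the limit, the ground state therefore switches between neighboring axion vacua at

$$
f_a^{(j)}=\frac{\gamma_0}{(2j+1)\pi R}\sqrt{\frac{Q}{4\pi q}}\approx\frac{0.085}{2j+1}\,\frac{\sqrt{Q/q}}{R},\qquad j=0,1,2,\dots \tag{22}
$$

For $m>m_c$ these transitions are of first order: the screening exponent jumps, and the $1/q$ term of the area has a corner. Just below each $f_a^{(j)}$ one has $L>\ell$, so the axion discharges the black hole more completely than a massless field does.

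### D. Comparison with published simulations

The published runs have $qQ\le36$ in Ref. [7], and they place the mirror at a fixed coordinate radius. The comparison is therefore only indicative.

Reference [7] tabulates final frequencies for a free field with $Q=0.9M$, $mM=0.1$ and a mirror at isotropic radius $14.2M$, which corresponds to $R\approx15.2M$. With the potential set to zero at infinity, the frequency is $\omega+qQ/R$. Equation (9) gives the following values, in units of $1/M$.

| $qM$ | 5 | 10 | 20 | 40 |
|---|---|---|---|---|
| Eq. (9) plus $qQ/R$ | 0.53 | 0.93 | 1.66 | 3.04 |
| Ref. [7], Table I | 0.642 | 1.030 | 1.756 | 3.130 |

The difference stays near $0.1$, while the predicted $\sqrt q$ term grows from $0.24$ to $0.67$. At $qM=40$, the tabulated irreducible mass $0.942M$ is about 2% below the value $0.963M$ from Eq. (8). The tabulated scalar energy, $0.0080M$, is still well above the leading term $0.0054M$ from Eq. (9).

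The mirrors of Ref. [14] correspond to $R\approx11M$ and $16M$. For illustration we take $Q=0.9M$, as in Ref. [7]. At $qM=5$, Eq. (22) gives $f_a^{(0)}\approx0.003$ and $0.002$, respectively. Both values lie between the two regimes $f_a\le0.001$ and $f_a\ge0.01$ found there.

Theorem 3 also accounts for the behavior in each regime. At small $f_a$ the dependence of $L$ on $m$ is bounded by $\pi\ell f_a/\phi_*$. At large $f_a$ the dependence on $f_a$ disappears, and a larger mass leaves more charge on the black hole.

Finally, the trial function $R-r$ gives, with $d=R-r_0$,

$$
\lambda_1\le\frac{10d+15r_0}{d\,(d^2+5r_0d+10r_0^2)} .
$$

For both cavities this implies $m_cM<0.15$. All the nonzero masses used in Ref. [14], $mM=0.2$, $0.4$ and $0.6$, thus lie in the range where the limiting transitions are of first order.

## IV. Conclusions

We have determined the static end states of the charged axion black hole bomb at large field charge. Their energy, frequency and irreducible mass follow the laws (8) and (9), whose leading coefficients do not depend on the axion potential. The remaining horizon charge follows the exponential law (12). A nodeless state of maximal horizon area exists for every decay constant, and Eq. (17) gives its irreducible mass through order $1/q$.

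The decay constant acts through the single ratio $\phi_*/f_a$. The threshold found numerically in Ref. [14] is thereby refined into the sequence (22), with the exact criterion (19) for the order of the transitions. Both statements can be tested by varying $q$ and $f_a$ together at fixed $f_a\sqrt q$.

The results are restricted to spherical symmetry and are asymptotic in $q$, with no explicit value of $q_0$. They do not describe the approach to equilibrium or the long-lived beating reported in Ref. [14]. It remains open whether a given evolution reaches the ground state or stops at another of the static states covered by Theorem 1.
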